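\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\PO}{\mathsf{PO}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The growth indicator determines a generic pair of hyperbolic surfaces}
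\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K20, 37D35, 22E40}

\begin{abstract}
We prove that the growth indicator of a product of two Fuchsian representations of a closed surface group determines its image up to commensurability, provided that Thurston's maximally stretched lamination is a multicurve. This condition is open and has full measure, and the group being compared may be any Zariski dense Borel Anosov subgroup of $\PO(2,1)\times\PO(2,1)$. It follows that, in genus at least three, almost every pair of marked hyperbolic surfaces is determined, up to a common change of marking, by an arbitrarily short arc of its Manhattan curve. Canary and Kim showed that the growth indicator vanishes on the boundary of the limit cone. Our proof recovers the group from the way in which it vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed orientable surface $S$ of genus at least two. We view a point of its Teichm\"uller space $\Tc(S)$ as the conjugacy class of a discrete faithful representation $\rho:\pi_1(S)\to\PO(2,1)=\mathsf{PGL}(2,\Rb)$, with quotient surface $X_\rho$. We write $\ell_\rho(g)$ for the translation length of $\rho(g)$, and $d_\rho(g)$ for the distance by which it moves a basepoint $o\in\Hb^2$. Two distinct points $[\rho],[\sigma]\in\Tc(S)$ give a Zariski dense Borel Anosov subgroup
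$$\Gamma:=(\rho\times\sigma)(\pi_1(S))\subset\PO(2,1)\times\PO(2,1).$$
Quint's \emph{growth indicator} \cite{Quint} records the exponential growth rate of $\Gamma$ in each direction. With $\kappa(g):=(d_\rho(g),d_\sigma(g))$, it is
$$\psi_\Gamma(u):=\|u\|\cdot\inf_{\mathcal O\ni u}\ \inf\Big\{x\in\Rb:\sum_{\kappa(g)\in\mathcal O}e^{-x\|\kappa(g)\|}<\infty\Big\},$$
where $\mathcal O$ runs over open cones in $\Rb^2$. The set $\{\psi_\Gamma\ge0\}$ is the Benoist limit cone. Its boundary rays have slopes $L_{\rho\sigma}$ and $1/L_{\sigma\rho}$, where
$$L_{\rho\sigma}:=\sup_{g\ne1}\frac{\ell_\sigma(g)}{\ell_\rho(g)}.$$

By Thurston \cite{Thurston}, $L_{\rho\sigma}$ is greater than $1$ and is the least Lipschitz constant of a map $X_\rho\to X_\sigma$ respecting the markings. The points at which every optimal map has local Lipschitz constant $L_{\rho\sigma}$ form a geodesic lamination $\lambda_{\rho\sigma}$. We call it a \emph{multicurve} if it is a finite union of closed geodesics. This is the typical situation. Indeed, $\lambda_{\rho\sigma}$ is a simple closed geodesic for almost every pair \cite[Section 10]{Thurston}, and being a multicurve is an open condition because $\lambda_{\rho\sigma}$ is upper semicontinuous (see \cite[Section 9]{GK}).

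Canary--Kim \cite{CK} used this lamination to prove that $\psi_\Gamma$ vanishes on the boundary of the limit cone, and they proposed a broader study of extremal entropy. In this paper we use the behavior of $\psi_\Gamma$ near the boundary to answer a basic question: how much of $\Gamma$ does the growth indicator remember?

In rank one the corresponding invariant is the critical exponent, which equals $1$ for every closed hyperbolic surface. The growth indicator also consists only of exponential growth rates. It involves no marking, and it does not change under conjugation or passage to a subgroup of finite index. Call two subgroups \emph{commensurable} if some conjugates of them share a subgroup of finite index. We show that, typically, commensurability is the only ambiguity.

\begin{theorem}[Rigidity of the growth indicator]\label{thm:main}
Suppose that $[\rho]\ne[\sigma]\in\Tc(S)$ and that $\lambda_{\rho\sigma}$ or $\lambda_{\sigma\rho}$ is a multicurve. Let $\Gamma:=(\rho\times\sigma)(\pi_1(S))$, and let $\Gamma'$ be any Zariski dense Borel Anosov subgroup of $\PO(2,1)\times\PO(2,1)$. Then
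$$\psi_{\Gamma'}=\psi_\Gamma\quad\Longleftrightarrow\quad\Gamma'\text{ and }\Gamma\text{ are commensurable}.$$
\end{theorem}

Nothing is assumed about the topological type or the laminations of $\Gamma'$. For generic $\Gamma$ the conclusion is sharper, and it holds for any number of factors.

\begin{corollary}[Generic uniqueness]\label{cor:generic}
Suppose that $S$ has genus at least three and $d\ge2$. For almost every $(\rho_1,\dots,\rho_d)\in\Tc(S)^d$ the following holds. If $S'$ is a closed orientable surface and $(\rho_1',\dots,\rho_d')\in\Tc(S')^d$ has the same growth indicator, then there is a finite covering $S'\to S$ which pulls back $[\rho_j]$ to $[\rho_j']$ for every $j$. In particular, if $S'=S$, the two tuples differ by a homeomorphism of $S$.
\end{corollary}

\subsection{Comments on the proof}
We study a Legendre transform $P(t)$ of $\psi_\Gamma$, whose behavior as $t\to+\infty$ describes $\psi_\Gamma$ near the ray of slope $L=L_{\rho\sigma}$. The geodesics which matter in this regime wind around $\lambda_{\rho\sigma}$ and leave it only for rare excursions. Each excursion has an energy. Two excursions separated by $n$ turns around a component of length $\log(1/q)$ have an additional interaction energy
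$$2L\log(1+\xi^\rho q^n)-2\log(1+\xi^\sigma q^{Ln}),$$
where $\xi^\rho$ and $\xi^\sigma$ are cross-ratios on the two circles at infinity.

In Section \ref{sec:renewal} we derive an exact equation for $P(t)$, whose coefficients are sums over chains of interacting excursions. In Section \ref{sec:independence} we prove that geometrically different chains give algebraically independent sums. In Section \ref{sec:rigidity} we suppose that some chain of $\Gamma$ has no counterpart in $\Gamma'$, and differentiate formally with respect to its sum. The equation for $\Gamma'$ says that the derivative of $P$ is zero, while positivity in the equation for $\Gamma$ says that it is not. So every chain has a counterpart, and this forces commensurability.

Our argument does not cover the null set of pairs for which neither lamination is a multicurve. We do not know whether Theorem \ref{thm:main} holds for them.

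\subsection{Manhattan curves and length spectra}
The \emph{Manhattan curve} of $(\rho,\sigma)$ is the set of points $(a(b),b)$, $b\in\Rb$, where $a(b)$ is the abscissa of convergence in $a$ of the series $\sum_{[g]}e^{-a\ell_\rho(g)-b\ell_\sigma(g)}$ over conjugacy classes. The \emph{joint length spectrum} is the unmarked multiset of the vectors $(\ell_\rho(g),\ell_\sigma(g))$.

\begin{corollary}\label{cor:manhattan}
Let $(\rho,\sigma)$ be as in Theorem \ref{thm:main}, and let $(\rho',\sigma')$ be a pair of marked hyperbolic structures on any closed orientable surface. If their Manhattan curves share an arc, or if their joint length spectra agree, then the two product groups are commensurable. When $d=2$, either hypothesis may replace equality of growth indicators in Corollary \ref{cor:generic}.
\end{corollary}

\subsection{General Borel Anosov subgroups}
A Zariski dense Borel Anosov subgroup of $\PO(2,1)\times\PO(2,1)$ has a finite index subgroup $(\rho\times\sigma)(G)$, where $G$ is a non-abelian free group or a closed surface group and $\rho,\sigma:G\to\PSL(2,\Rb)$ are faithful and convex cocompact. Suppose that $L_{\rho\sigma}>1$. Gu\'eritaud--Kassel \cite[Theorem 1.3, Corollary 1.12]{GK} proved that $\lambda_{\rho\sigma}$ is again a compact geodesic lamination, and that some $L_{\rho\sigma}$-Lipschitz map respecting the markings has local Lipschitz constant less than $L_{\rho\sigma}$ at every point outside $\lambda_{\rho\sigma}$.

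\begin{theorem}\label{thm:general}
In this setting, suppose that $L_{\rho\sigma}>1$ and that $\lambda_{\rho\sigma}$ is a multicurve. A Zariski dense Borel Anosov subgroup of $\PO(2,1)\times\PO(2,1)$ has the same growth indicator as $(\rho\times\sigma)(G)$ if and only if it is commensurable with $(\rho\times\sigma)(G)$.
\end{theorem}

\subsection{Historical remarks}
The rigidity theorems of Bishop--Steger \cite{BS} and Burger \cite{Burger} show that joint growth rates detect whether $[\rho]=[\sigma]$. In particular, the Manhattan curve is a line only in that case. Sharp \cite{Sharp} proved that the curve is real analytic, and Cantrell--Tanaka \cite{CT} extended Burger's theorem to hyperbolic groups. These results recognize the diagonal in $\Tc(S)\times\Tc(S)$. We know of no earlier result which recovers a pair off the diagonal from its growth rates.

For a single surface one needs the full length spectrum. Wolpert \cite{Wolpert} showed that it determines a generic surface, and Reid \cite{Reid} showed that it determines the commensurability class of an arithmetic surface. Corollary \ref{cor:generic} and Theorem \ref{thm:main} are rank-two statements of these two kinds, for a much coarser invariant. In dynamics, recovering a system from its pressure function is known as multifractal rigidity, following Barreira--Pesin--Schmeling \cite{BPS}. Pollicott--Weiss \cite{PW} obtained positive results for generic locally constant potentials and showed that rigidity can fail for H\"older potentials.

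Several of our tools have precedents. Exponential convergence of the pressure at zero temperature, for Aubry sets of finite type, is due to Leplaideur--Mengue \cite{LM}; Proposition \ref{prop:renewal}(1) is a form of it. The expansion in Section \ref{sec:renewal} is a one-dimensional cluster expansion in the style of Mayer (see \cite{Ruelle}). De Simoi--Kaloshin--Leguil \cite{DKL} used orbits that shadow a homoclinic orbit to extract geometry from a marked length spectrum. The word ``slack'' is borrowed from Farre--Landesberg--Minsky \cite{FLM}. The main new points here are the independence statement in Proposition \ref{prop:independence} and its use in Proposition \ref{prop:match}.

\section{Pressure and coding}

In this section, we pass from the growth indicator to a pressure function and set up symbolic dynamics. From now on, a \emph{pair} consists of faithful convex cocompact representations $\rho,\sigma:G\to\PSL(2,\Rb)$ as above, with $L:=L_{\rho\sigma}>1$. We put $\Gamma:=(\rho\times\sigma)(G)$ and let $\tau$ stand for either $\rho$ or $\sigma$. Objects attached to a second pair carry a prime. We write $\Nb=\{0,1,\dots\}$, with one-point compactification $\overline\Nb=\Nb\cup\{\infty\}$.

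\subsection{The pressure function}
For $t\in\Rb$, let $P(t)$ be the abscissa of convergence in $x$ of
\begin{equation}\label{eq:poincare}
\sum_{g\in G}\exp\big(-x\,d_\rho(g)-t\,(Ld_\rho(g)-d_\sigma(g))\big).
\end{equation}
By \cite[Section 3.1]{Quint}, the Poincar\'e series of a linear form converges if the form is greater than $\psi_\Gamma$ away from $0$, and diverges if it is less than $\psi_\Gamma$ somewhere. Hence
\begin{equation}\label{eq:legendre}
P(t)=\sup_R\big(\psi_\Gamma(1,R)-t(L-R)\big).
\end{equation}
Thus $\psi_\Gamma$ determines $L$ and $P$. All our results will follow from the next statement.

\begin{theorem}\label{thm:pressure}
Suppose that two pairs satisfy $L=L'$ and $P=P'$, and that $\lambda_{\rho\sigma}$ is a multicurve. Then $\Gamma$ and $\Gamma'$ are commensurable.
\end{theorem}

\subsection{A coding}
If the edges of a directed graph are labelled by elements of $G$, we write $[w]$ for the product of the labels along a path $w$, and $|w|$ for its number of edges.

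\begin{lemma}\label{lem:coding}
There is a finite strongly connected directed graph, with edges labelled in a finite generating set of $G$, such that:
\begin{enumerate}
\item $[w]$ has word length $|w|$ for every path $w$;
\item a path $w$ is determined by its initial vertex and $[w]$;
\item for some finite $\Phi\subset G$, the sets $\Phi[w]\Phi$ cover $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cannon's geodesic automaton \cite{Cannon} satisfies (1) and (2). Take a geodesic ray all of whose tails project densely to the non-wandering set of $T^1X_\rho$, and an infinite path in the automaton which fellow travels it. This path eventually stays in one strongly connected component. For each $g\in G$, every tail of the ray passes uniformly close to the two ends of some translate of $[o,\rho(g)o]$, in the right order. So that component satisfies (3).
\end{proof}

These properties persist in higher block presentations. Let $\Sigma$ be the shift space of bi-infinite paths. By the Morse lemma, each point of $\Sigma$ traces a geodesic of $X_\rho$.

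\begin{lemma}\label{lem:finite}
Only finitely many points of $\Sigma$ trace a given closed geodesic. In particular, all of them are periodic.
\end{lemma}

\begin{proof}
Let $g$ represent the geodesic. The subpaths of length at most $n$ of these points have labels in $\Phi'\{g^m:|m|\le Cn\}\Phi'$, for a fixed finite set $\Phi'$. By Lemma \ref{lem:coding}(2), there are $O(n)$ of them. The number of subpaths of length exactly $n$ is non-decreasing in $n$, so it is bounded.
\end{proof}

The Busemann cocycle of $\tau$ gives a H\"older function $r_\tau$ on $\Sigma$. Its Birkhoff sum along a path $w$ is $d_\tau([w])+O(1)$, and its periodic sums are translation lengths. So the periodic sums of $Lr_\rho-r_\sigma$ are non-negative. By the Ma\~n\'e lemma \cite{Savchenko}, a H\"older function with this property is cohomologous to a H\"older function $F\ge0$. Thus
\begin{equation}\label{eq:F}
Ld_\rho([w])-d_\sigma([w])=(\text{sum of $F$ along $w$})+O(1).
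\end{equation}
By the definition of $L$ and Lemma \ref{lem:coding}(3), $F$ has integral zero for some invariant probability measure. The \emph{slack} of a periodic orbit is the sum of $F$ over it. It equals $L\ell_\rho(g)-\ell_\sigma(g)$, where $g$ is the label of one period.

\subsection{The gap}

\begin{definition}
A pair, with its chosen coding, \emph{has a gap} if for some $\epsilon_0>0$ only finitely many periodic orbits have slack less than $\epsilon_0$. Decreasing $\epsilon_0$, we assume that all of these have slack zero. We call them the \emph{ground orbits}.
\end{definition}

\begin{lemma}\label{lem:gap}
If $\lambda_{\rho\sigma}$ is a multicurve, then the pair has a gap.
\end{lemma}

\begin{proof}
Choose disjoint collars around the components of $\lambda_{\rho\sigma}$. A closed geodesic which does not cover a component cannot stay in these collars. It therefore spends a definite length $\delta>0$ outside the collars of half the width. On this compact part of the convex core, the map of Gu\'eritaud--Kassel is locally $L_0$-Lipschitz for some $L_0<L$. So $L\ell_\rho-\ell_\sigma\ge\delta(L-L_0)$ for every such geodesic. Now apply Lemma \ref{lem:finite}.
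\end{proof}

The next lemma will transfer the gap from $\Gamma$ to $\Gamma'$.

\begin{lemma}\label{lem:nogap}
If $P(t)\le e^{-ct}$ for some $c>0$ and all large $t$, then the pair has a gap.
\end{lemma}

\begin{proof}
Otherwise there are distinct periodic orbits whose slacks tend to $0$. A Hausdorff limit of them contains a minimal set $Y$, and $F=0$ on $Y$. Fix $y\in Y$ and $\delta>0$. Let $\mathrm{var}_j$ be the largest variation of $F$ between points which agree on $(-j,j)$, and choose $N$ with $4\sum_{j\ge N}\mathrm{var}_j<\delta$. There is a periodic point $z\notin Y$, of slack less than $\delta$ and period $p>N$, which agrees with $y$ on $[-N,N]$. Put $a:=z_0\cdots z_{p-1}$.

Suppose that $y'\in Y$ agrees with $y$ on $[-N,N]$. The sequences $ay'_0y'_1\cdots$ and $y'_0y'_1\cdots$ differ, since otherwise $z\in Y$. By compactness they differ within the first $R$ letters, for some $R>2N$ independent of $y'$. By minimality, there are positions $0<s_1<s_2<\cdots$, with bounded gaps larger than $R$, around which $y$ reads $y_{-N}\cdots y_N$.

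For $I\subset\{1,\dots,k\}$, insert $a$ into $y_0\cdots y_{s_{k+1}}$ just before each position $s_j$ with $j\in I$. By the choice of $R$, the resulting $2^k$ paths are distinct. They have length $O(k)$. By the choice of $N$, each insertion adds at most $2\delta$ to the sum of $F$. So, for $x,t\ge0$ and every $k$, the series \eqref{eq:poincare} is at least $c(t)e^{-Ckx}(1+e^{-2\delta t})^k$, where $c(t)>0$. Hence $P(t)\ge C^{-1}\log(1+e^{-2\delta t})$, which is a contradiction when $2\delta<c$.
\end{proof}

\section{Excursions and the renewal equation}\label{sec:renewal}

In this section, we assume that the pair has a gap, and we derive an exact equation for $P(t)$.

Every invariant probability measure with $\int F=0$ is carried by the ground orbits. Indeed, closing up the orbit of a recurrent point in its support gives periodic orbits which come arbitrarily close to that point and have arbitrarily small slack. In particular, ground orbits exist. After passing to a higher block presentation, they are disjoint simple cycles $\alpha_1,\dots,\alpha_s$ in the graph. We choose a base vertex on each and call these vertices $1,\dots,s$.

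\subsection{The energy of a path}
Choose $h_i\in\PSL(2,\Rb)^2$ which conjugates $(\rho\times\sigma)([\alpha_i])$ to a pair of diagonal matrices whose first entries are the larger ones. For a path $w$ from $i$ to $j$, set
$$M(w)=(M^\rho(w),M^\sigma(w)):=h_i^{-1}\,(\rho\times\sigma)([w])\,h_j,$$
$$l_\tau(w):=2\log|M^\tau(w)_{11}|,\qquad E(w):=Ll_\rho(w)-l_\sigma(w).$$
We call $E(w)$ the \emph{energy} of $w$. By the Morse lemma,
$$d_\tau([\alpha_i^nw\alpha_j^n])=n\ell_\tau([\alpha_i])+d_\tau([w])+n\ell_\tau([\alpha_j])+O(1).$$
Letting $n\to\infty$, we obtain, uniformly in $w$,
\begin{equation}\label{eq:entry}
l_\tau(w)=d_\tau([w])+O(1)=2\log\|M^\tau(w)\|+O(1).
\end{equation}

\begin{lemma}\label{lem:gauge}
The $h_i$ and a constant $c_0>0$ can be chosen so that the following holds. If a path $w$ from $i$ to $j$ is not a power of $\alpha_i$, then $E(w)\ge2c_0$, and all entries of $M^\rho(w)$ and $M^\sigma(w)$ are non-zero.
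\end{lemma}

\begin{proof}
The bi-infinite path $\alpha_i^\infty w\alpha_j^\infty$ is not periodic. By Lemma \ref{lem:finite}, the axes of $[\alpha_i]$ and $[w][\alpha_j][w]^{-1}$ are distinct. By discreteness they have no common endpoint, which says that no entry vanishes.

Suppose that such paths $w_1,\dots,w_m$ form a circuit. Insert $n$ copies of the ground cycle at each junction. The resulting periodic orbit is not a ground orbit. Taking traces, we see that $L\ell_\rho-\ell_\sigma$ of its label tends to $\sum E(w_a)$ as $n\to\infty$. Hence $\sum E(w_a)\ge\epsilon_0$.

Let $e_{ij}$ be the infimum of $E(w)$ over such paths from $i$ to $j$. It is finite by \eqref{eq:F} and \eqref{eq:entry}. The weights $e_{ij}-\epsilon_0/s$ on $\{1,\dots,s\}$ have no negative cycle, so there are numbers $b_i$ with $e_{ij}+b_i-b_j\ge\epsilon_0/s$. Multiplying the second component of each $h_i$ by a suitable diagonal matrix adds $b_i-b_j$ to $E(w)$.
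\end{proof}

Write $\widehat M:=M/M_{11}$ and $D(y):=\diag(1,y)$. For consecutive paths $w_0,\dots,w_k$ between base vertices, put
$$Q^\tau(y_1,\dots,y_k):=\Big(\widehat M^\tau(w_0)D(y_1)\widehat M^\tau(w_1)\cdots D(y_k)\widehat M^\tau(w_k)\Big)_{11}.$$
This polynomial has constant term $1$ and is affine in each variable. Setting $y_j=0$ splits it into the product of the polynomials of $w_0,\dots,w_{j-1}$ and of $w_j,\dots,w_k$.

By \eqref{eq:entry}, the entries of all $\widehat M^\tau(w)$ are bounded by some $C_0\ge1$. For small complex $y$, the matrix $\widehat M^\tau(w)D(y)$ therefore preserves the cone $\{|z_2|\le2C_0|z_1|\}$, and on this cone it multiplies $z_1$ by $1+O(|y|)$. So there are $r_0,C_1>0$, independent of $k$ and of the paths, such that $Q^\tau$ does not vanish and
\begin{equation}\label{eq:logQ}
|\log Q^\tau(\by)|\le C_1\textstyle\sum_j|y_j|\qquad\text{whenever all }|y_j|\le r_0.
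\end{equation}
We shrink $r_0$ so that $(2L+2)C_1r_0\le c_0$. Then we choose a positive power $\gamma_i$ of $\alpha_i$ with
$$q_i:=e^{-\ell_\rho([\gamma_i])}<r_0.$$
Since ground orbits have slack zero, $M(\gamma_i)=(D(q_i),D(q_i^L))$ projectively. When two pairs are being compared, we choose the powers so that
\begin{equation}\label{eq:q}
\text{any two of the $q_i,q'_j$ are equal or multiplicatively independent.}
\end{equation}

\subsection{Excursions and chains}
An \emph{excursion} from $i$ to $j$ is a non-empty path from $i$ to $j$ which does not begin with $\gamma_i$ and does not end with $\alpha_j$. It is \emph{simple} if it contains none of $\gamma_1,\dots,\gamma_s$. Any path that begins and ends with an excursion is an excursion. Marking the initial copies of $\gamma_i$ in each maximal run of $\alpha_i$, we see that every excursion can be written uniquely as
$$w_0\gamma_{i_1}^{n_1}w_1\cdots\gamma_{i_k}^{n_k}w_k,\qquad k\ge0,\quad n_j\ge1,\quad w_j\text{ simple}.$$
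The graph is not a single cycle, so there are excursions between any two base vertices. Every path extends, by a bounded number of edges, to an excursion from $1$ to $1$. Hence Lemma \ref{lem:coding}(3) still holds, with a larger $\Phi$, if only these excursions are used.

There is $c_1>0$ such that
\begin{equation}\label{eq:linear}
E(w)-c_0\ge c_1|w|\qquad\text{for every simple excursion }w.
\end{equation}
Otherwise, by Lemma \ref{lem:gauge}, there would be simple excursions with $|w|\to\infty$ and $E(w)/|w|\to0$. A limit of their empirical measures would satisfy $\int F=0$ and give no mass to the ground orbits.

\begin{definition}
A \emph{chain} $\Cc$ with $k\ge0$ \emph{slots} consists of consecutive excursions $w_0,\dots,w_k$ and integers $m_1,\dots,m_k\ge1$, called \emph{offsets}. It is \emph{basic} if every $w_j$ is simple and every $m_j$ is $1$. We write $\gamma_{(j)}$ and $q_{(j)}$ for the data of the base vertex between $w_{j-1}$ and $w_j$. For $\bn\in\Nb^k$, we set
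$$\Cc(\bn):=w_0\gamma_{(1)}^{m_1+n_1}w_1\cdots\gamma_{(k)}^{m_k+n_k}w_k,\qquad E(\Cc):=\textstyle\sum_jE(w_j).$$
\end{definition}

We absorb the offsets into the polynomials by setting $Q^\rho_\Cc(\by):=Q^\rho((q_{(j)}^{m_j}y_j)_j)$ and $Q^\sigma_\Cc(\by):=Q^\sigma((q_{(j)}^{Lm_j}y_j)_j)$. With $q^\bn:=(q_{(j)}^{n_j})_j$, define
$$\Lambda_\Cc(\bn):=2\log Q^\rho_\Cc(q^\bn),\qquad\ve_\Cc(\bn):=2L\log Q^\rho_\Cc(q^\bn)-2\log Q^\sigma_\Cc(q^{L\bn}).$$
Then, with $l(\Cc):=\sum l_\rho(w_j)-\sum m_j\log q_{(j)}$,
\begin{equation}\label{eq:chain}
E(\Cc(\bn))=E(\Cc)+\ve_\Cc(\bn),\qquad l_\rho(\Cc(\bn))=l(\Cc)-\textstyle\sum_jn_j\log q_{(j)}+\Lambda_\Cc(\bn).
\end{equation}
The functions $\ve_\Cc$ and $\Lambda_\Cc$ extend continuously to $\overline\Nb^k$. Setting $n_j=\infty$ cuts the chain at slot $j$: each function becomes the sum of the corresponding functions of the two halves.

For a function $f$ on $\overline\Nb^k$, let $\Delta_jf:=f-f|_{n_j=\infty}$ and $\Delta:=\Delta_1\cdots\Delta_k$. A \emph{weight} on $\Cc$ is a real polynomial in $n_1,\dots,n_k$ and $\Lambda$; if $k=0$, it is a constant. We define the \emph{chain sums}, linearly in the weight, by
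\begin{equation}\label{eq:U}
U(\Cc,\bn^{\mathbf a}\Lambda^b)(t):=\sum_{\bn\in\Nb^k}\bn^{\mathbf a}\,\Delta\big(\Lambda_\Cc^b\,e^{-t\ve_\Cc}\big)(\bn),\qquad V(\Cc,f):=e^{-tE(\Cc)}U(\Cc,f).
\end{equation}
These series converge, because applying $\Delta$ to a smooth function of $(q^\bn,q^{L\bn})$ gives $O(\prod_jq_{(j)}^{n_j})$.

\subsection{The renewal equation}
For a basic chain $\Cc$, for $t\ge0$ and for complex $|x|\le1/2$, let
$$A_\Cc(t,x):=e^{-tE(\Cc)-xl(\Cc)}\sum_{\bn\in\Nb^k}\Big(\prod_jq_{(j)}^{xn_j}\Big)\Delta\big(e^{-t\ve_\Cc-x\Lambda_\Cc}\big)(\bn).$$
Regard $e^{-t\ve_\Cc-x\Lambda_\Cc}$ as a holomorphic function of the $2k$ arguments of $Q^\rho$ and $Q^\sigma$. By \eqref{eq:logQ}, it is bounded by $e^{(t+1)c_0k}$ on the polydisc of radius $r_0$. The Schwarz lemma, applied in each slot, then gives
$$\big|\Delta(e^{-t\ve_\Cc-x\Lambda_\Cc})(\bn)\big|\le2^ke^{(t+1)c_0k}\textstyle\prod_jq_{(j)}^{n_j}.$$
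Put $|\Cc|:=\sum|w_j|$, so that $|\Cc|>k$. Using \eqref{eq:linear}, we get
\begin{equation}\label{eq:Abound}
|A_\Cc(t,x)|\le(Ce^{-c_1t})^{|\Cc|}.
\end{equation}
The Taylor expansion in $x$ has the form
\begin{equation}\label{eq:taylor}
A_\Cc(t,x)=\sum_{r\ge0}V(\Cc,f_{\Cc,r})(t)\,x^r,\qquad f_{\Cc,0}=1.
\end{equation}
The number of basic chains with $|\Cc|=N$ is at most exponential in $N$. So, for large $t$, we may sum $A_\Cc$ over all basic chains from $i$ to $j$. Call the sum $A_{ij}$, and define the $s\times s$ matrix
$$B(t,x):=\diag(q_i^{-x}-1)-A(t,x).$$

\begin{proposition}[Renewal equation]\label{prop:renewal}
There are $0<c<C$ such that the following hold for all large $t$.
\begin{enumerate}
\item $e^{-Ct}\le P(t)\le e^{-ct}$.
\item There are a row vector $u(t)$ and a column vector $v(t)$, each with non-negative entries and largest entry $1$, such that
$$u(t)B(t,P(t))=0\quad\text{and}\quad B(t,P(t))v(t)=0.$$
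\item If $w$ is an excursion from $i$ to $j$ and $\delta>0$, then, once $t$ is large in terms of $w$ and $\delta$,
$$P(t)u_j(t)\ge e^{-t(E(w)+\delta)}u_i(t)\quad\text{and}\quad P(t)v_i(t)\ge e^{-t(E(w)+\delta)}v_j(t).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z_{ij}(t,x)$ be the sum of $e^{-tE(W)-xl_\rho(W)}$ over the paths $W=\gamma_i^nw\gamma_j^{n'}$, where $n,n'\ge1$ and $w$ is an excursion from $i$ to $j$. When $i=j$, we also include the paths $\gamma_i^n$, $n\ge1$. All these paths are distinct. By Lemma \ref{lem:coding} and \eqref{eq:entry}, the abscissa of convergence of $\sum_{i,j}Z_{ij}$ is $P(t)$.

The paths $\gamma_i^n$ alone show that $P(t)\ge0$. For $0<x\le1/2$ they contribute the matrix $T:=\diag(q_i^{-x}-1)^{-1}$, whose diagonal entries are comparable to $1/x$. By \eqref{eq:logQ} and \eqref{eq:linear}, the paths made of $k$ simple excursions contribute at most $(C/x)^{k+1}(Ce^{-c_1t})^k$. This proves the upper bound in (1).

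Now fix an excursion $w$ from $i$ to $j$, and $\delta>0$. For fixed $N$, the map $(n,W)\mapsto\gamma_i^nw\gamma_j^NW$ is injective, and it sends paths counted by $Z_{jh}$ to paths counted by $Z_{ih}$. By \eqref{eq:logQ}, if $N$ is large, it increases the energy by at most $E(w)+\delta/2$. It increases $l_\rho$ by $n\log(1/q_i)+O_{w,N}(1)$. We sum over $n$, and argue in the same way with $W\gamma_i^Nw\gamma_j^n$. For large $t$ and $P(t)<x\le1/2$, this gives
\begin{equation}\label{eq:Zineq}
xZ_{ih}\ge e^{-t(E(w)+\delta)}Z_{jh},\qquad xZ_{hj}\ge e^{-t(E(w)+\delta)}Z_{hi}.
\end{equation}
The case $h=i=j$ proves the lower bound in (1).

Next, factor each excursion into simple ones and use \eqref{eq:chain}. In each slot, decompose $e^{-t\ve_\Cc-x\Lambda_\Cc}$ by the identity $f=\Delta_jf+f|_{n_j=\infty}$. Where the second term is chosen, the summand factors, and the sum over that slot produces an entry of $T$. Hence
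$$Z=T+TAT+TATAT+\cdots$$
as series graded by the number of simple excursions. So $BZ=ZB=\mathrm{Id}$ as graded series. For $P(t)<x\le1/2$ both $A$ and $Z$ converge absolutely, so this identity also holds numerically.

Thus $Z=B^{-1}$ extends meromorphically across $x=P(t)$. By Landau's theorem on Dirichlet series with positive coefficients, it has a pole there. Let $Y\neq0$ be a limit of $Z/\|Z\|$ as $x\downarrow P(t)$. Its entries are non-negative, and $BY=YB=0$ at $x=P(t)$. A non-zero row and a non-zero column of $Y$, rescaled, satisfy (2). Finally, (3) follows from \eqref{eq:Zineq}.
\end{proof}

\section{Algebraic independence of chain sums}\label{sec:independence}

In this section, we fix two pairs which have gaps, have the same $L$, and satisfy \eqref{eq:q}. A chain may belong to either pair. We determine the polynomial relations among the chain sums.

\subsection{Laplace transforms}
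Replace $e^{-t\ve_\Cc}$ in \eqref{eq:U} by $\chi\circ\ve_\Cc$, where $\chi$ is a smooth function on $\Rb$. The result is $O(\|\chi\|_{C^k})$. So $U(\Cc,f)$ is the Laplace transform of a distribution supported in the compact set $\ve_\Cc(\overline\Nb^k)$.

If $a(t)$ is the Laplace transform of a compactly supported distribution, let $\nu(a)$ be the least point of the support, with $\nu(0)=+\infty$. Then
\begin{equation}\label{eq:nu}
\nu(a)=-\limsup_{t\to+\infty}\frac{\log|a(t)|}{t}\qquad\text{and}\qquad\nu(ab)=\nu(a)+\nu(b).
\end{equation}
The first formula is a standard consequence of the Paley--Wiener--Schwartz and Phragm\'en--Lindel\"of theorems. The second is Titchmarsh's theorem. See \cite[Theorems 7.3.1 and 4.3.3]{Hormander}.

\subsection{Congruent chains}
A \emph{multichain} $\Mc$ is a finite, possibly empty, list of chains, each with at least one slot. These chains are its \emph{components}, and their slots are its slots. Let $Q^\tau_\Mc$ be the product of their polynomials, in disjoint sets of variables, and let $\ve_\Mc$ be the sum of their functions $\ve$. A weight on $\Mc$ is a polynomial in the $n_j$ and in one variable $\Lambda$ for each component. Formula \eqref{eq:U} defines $U(\Mc,f)$. For a product weight, it is the product of the chain sums of the components.

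Let $\xi_j^\tau$ be the coefficient of $y_j$ in $Q^\tau_\Mc$. In the notation of the component containing slot $j$,
\begin{equation}\label{eq:xi}
\xi^\rho_j=q_{(j)}^{m_j}\,\widehat M^\rho(w_{j-1})_{12}\,\widehat M^\rho(w_j)_{21}\ne0,
\end{equation}
and similarly for $\sigma$, with $q_{(j)}^{Lm_j}$. The coefficient of $y_jy_{j'}$ is $\xi_j^\tau\xi_{j'}^\tau$, unless $j$ and $j'$ are adjacent slots of one component. In that case it is $\xi_j^\tau\xi_{j'}^\tau\,\mathrm{cr}(M^\tau(w))$, where $w$ is the excursion between them and
$$\mathrm{cr}(M):=\frac{M_{11}M_{22}}{M_{12}M_{21}}\ne1.$$
So the polynomial $Q^\rho_\Mc$ detects adjacency, even after its variables are rescaled.

An \emph{isomorphism} of multichains is a bijection of slots which preserves the numbers $q_{(j)}$ and both polynomials. It maps components to components, and it preserves or reverses the order in each. Two chains are \emph{congruent} if they become isomorphic after increasing their offsets. This is an equivalence relation.

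Fix positive numbers $\theta_1,\theta_2,\dots$. A chain with $k$ slots is \emph{normal} if
$$\theta_kq_{(j)}<|\xi_j^\rho|\le\theta_k\qquad\text{for all }j.$$
A multichain is normal if all its components are.

\subsection{Coincidences of energies}
Fix an ultrafilter $\omega$ on $\Nb$ which contains all sets of density one. Call $X\subset\Nb^d$ \emph{large} if, for $\omega$-almost every $n_1$, for $\omega$-almost every $n_2$, and so on, we have $\bn\in X$. The large sets form an ultrafilter.

Consider an expression $\sum_{\mathbf a}\bn^{\mathbf a}g_{\mathbf a}(q^\bn)$, where the finitely many $g_{\mathbf a}$ are holomorphic near the closed unit polydisc and are not all zero. If $d=1$, it has finitely many zeros in $\Nb$. By induction on $d$, it is always non-zero on a large set. This applies to every non-zero weight, since the functions $\log Q^\rho$ of the components are non-constant and depend on disjoint sets of variables.

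\begin{lemma}\label{lem:coincidence}
Let $\Mc$ and $\Mc'$ be normal multichains with $d$ and $d'\le d$ slots, and let $c\in\Rb$. For a large set of $\bn\in\Nb^d$, every solution $\bn'\in\overline\Nb^{d'}$ of
$$\ve_\Mc(\bn)=c+\ve_{\Mc'}(\bn')$$
is the image of $\bn$ under an isomorphism $\Mc\to\Mc'$.
\end{lemma}

\begin{proof}
Otherwise, for a large set of $\bn$, we can choose a solution $\bn'(\bn)$ which is not of this form. All statements below hold on large sets. Put $\bn'_{[d]}:=\bn'$ and
$$\bn'_{[j-1]}(n_1,\dots,n_{j-1}):=\lim_{n_j\to\omega}\bn'_{[j]}(n_1,\dots,n_j)\in\overline\Nb^{d'}.$$
By continuity,
\begin{equation}\label{eq:level}
\ve_\Mc(n_1,\dots,n_j,\infty,\dots,\infty)=c+\ve_{\Mc'}(\bn'_{[j]}).
\end{equation}
Write $q=q_{(j)}$. The left sides of \eqref{eq:level} for $j$ and for $j-1$ differ by
\begin{equation}\label{eq:onevar}
2L\log(1+\zeta^\rho q^{n_j})-2\log(1+\zeta^\sigma q^{Ln_j}).
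\end{equation}
Here $\zeta^\tau$ depends on $n_1,\dots,n_{j-1}$, and it tends to $\xi^\tau_j$ as they tend to infinity. It is non-zero, since it is given by \eqref{eq:xi} for the composite excursions on the two sides of slot $j$. As $L>1$, the quantity \eqref{eq:onevar} is non-zero for large $n_j$. So $\bn'_{[j]}\ne\bn'_{[j-1]}$.

The set $I_j$ of infinite coordinates of $\bn'_{[j]}$ is constant, and $I_j\subset I_{j-1}$. A coordinate outside $I_{j-1}$ has a finite limit, so it is the same in $\bn'_{[j]}$ and $\bn'_{[j-1]}$. Hence $I_d\subsetneq\cdots\subsetneq I_0$. This forces $d'=d$, and after relabelling the slots of $\Mc'$ we have $I_j=\{j+1,\dots,d\}$. In particular, $n'_j$ is finite and depends only on $n_1,\dots,n_j$.

Fix $n_1,\dots,n_{j-1}$. By \eqref{eq:level}, for $n_j$ in a set $X\in\omega$, the quantity \eqref{eq:onevar} equals the same expression in $\zeta'^\tau$, $q'$ and $n'_j$. As $n_j\to\infty$ in $X$, this common value tends to zero through non-zero values. So $n'_j\to\infty$, and comparing leading terms gives
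$$\frac{\zeta^\rho q^{n_j}}{\zeta'^\rho q'^{\,n'_j}}\longrightarrow1.$$
If $\log q/\log q'$ were irrational, $X$ would have density zero by Weyl's equidistribution theorem. So $q=q'$ by \eqref{eq:q}. Then $e_j:=n'_j-n_j$ is eventually constant on $X$, and $\zeta^\rho=\zeta'^\rho q^{e_j}$. The equality of the two expressions \eqref{eq:onevar} now gives $\zeta^\sigma=\zeta'^\sigma q^{Le_j}$. By induction on $j$, the ratio $\zeta^\rho/\zeta'^\rho$ tends to $\xi_j^\rho/\xi_j'^\rho$ as the earlier variables tend to infinity. So $e_j$ does not depend on them either.

Multiplying the factors $1+\zeta^\rho q^{n_j}$ over all $j$, we find $Q^\rho_\Mc(q^\bn)=Q^\rho_{\Mc'}(q^{\bn+\mathbf e})$. The same argument applies to $\sigma$. Since these identities hold on a large set, the polynomials of $\Mc$ and $\Mc'$ agree after rescaling the variables by $q^{\mathbf e}$ and $q^{L\mathbf e}$ respectively. So the relabelling maps components to components, and normality forces $\mathbf e=0$. The relabelling is therefore an isomorphism taking $\bn$ to $\bn'$, which is a contradiction.
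\end{proof}

\begin{proposition}[Independence]\label{prop:independence}
Consider a finite non-empty sum
$$a=\sum_be^{-c_bt}\,U(\Mc_b,f_b).$$
Assume that each $\Mc_b$ is normal, that each $f_b$ is a non-zero weight invariant under the automorphisms of $\Mc_b$, and that no two terms have both equal exponents $c_b$ and isomorphic multichains. Then $a\ne0$. More precisely, if every $\Mc_b$ has at most $K$ slots and satisfies $|\ve_{\Mc_b}|\le\delta$, then
$$\nu(a)\le\min_bc_b+(2K+1)\delta.$$
\end{proposition}

\begin{proof}
Let $c:=\min c_b$. Let $d(m)$ be the largest number of slots among the terms with $c_b\le c+2m\delta$. There is $0\le m\le K$ with $d(m)=d(m+1)=:d$. Choose a term, say $b=0$, which has $d$ slots and whose exponent $\hat c$ is at most $c+2m\delta$. For $\bn\in\Nb^d$, put
$$E_0:=\hat c+\ve_{\Mc_0}(\bn)\le c+(2m+1)\delta.$$
The terms with $c_b>c+2(m+1)\delta$ are supported strictly above $E_0$. All other terms have at most $d$ slots. By Lemma \ref{lem:coincidence}, we can choose $\bn$ so that $f_0$ is non-zero at $\bn$, and so that $c_b+\ve_{\Mc_b}(\bn')=E_0$ holds only when $b=0$ and $\bn'$ is the image of $\bn$ under an automorphism of $\Mc_0$.

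These finitely many parameters are isolated points of $\overline\Nb^d$. The remaining parameters of all the terms form a compact set, whose energies miss $E_0$. Take a test function $\chi$ which vanishes near those energies and has $\chi(E_0)=1$. Pairing it with the distribution of $a$ gives a positive integer multiple of the value of $f_0$ at $\bn$. So $E_0$ lies in the support.
\end{proof}

We restate this algebraically. Choose one normal chain in each isomorphism class with at least one slot, and take the direct sum of their spaces of automorphism-invariant weights. Let $\mathfrak A$ be the symmetric algebra of this space, with coefficients in the ring of finite real exponential sums $\sum a_ce^{-ct}$. Its non-zero elements are exactly the formal sums in Proposition \ref{prop:independence}. So evaluation by $U$ embeds $\mathfrak A$ in the ring of functions of $t$. Averaging a weight over automorphisms changes neither its chain sum nor its constant term. In particular, $V(\Cc,f)\in\mathfrak A$ for every normal chain $\Cc$ and every weight $f$.

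\subsection{Normal forms}
Separating the terms with $n_j=0$ in \eqref{eq:U}, and expanding $\Delta_j$ in those terms, gives
\begin{equation}\label{eq:shift}
V(\Cc,f)=V(\Cc^+,f^+)+V(\Cc^0,f^0)-\sum V(\Cc^l,f^l)\,V(\Cc^r,f^r).
\end{equation}
Here $\Cc^+$ is $\Cc$ with $m_j$ increased by one. The chain $\Cc^0$ is obtained by merging $w_{j-1}$ and $w_j$ into the excursion $w_{j-1}\gamma_{(j)}^{m_j}w_j$. The chains $\Cc^l$ and $\Cc^r$ are the two halves of $\Cc$ cut at slot $j$, and the sum is over finitely many pairs of weights. The new weights are polynomials, because $\Lambda_\Cc|_{n_j=0}-\Lambda_{\Cc^0}$ is constant and $\Lambda_\Cc|_{n_j=\infty}=\Lambda_{\Cc^l}+\Lambda_{\Cc^r}$. If $f=1$, then $f^+=f^0=1$.

\begin{lemma}\label{lem:normal}
Given finitely many chain sums $V(\Cc,f)$ and an integer $m$, one can choose the $\theta_k$ so that each of them is a finite sum of terms
$$\pm V(\Cc_1,f_1)\cdots V(\Cc_a,f_a)$$
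with the following properties.
\begin{enumerate}
\item The $\Cc_b$ are consecutive normal chains of the same pair as $\Cc$, leading from the initial vertex of $\Cc$ to its terminal vertex. Their offsets are at least $m$, and together they have no more slots than $\Cc$.
\item The terms with $a=1$, which we call \emph{uncut}, have sign $+$. They have weight $1$ if $f=1$.
\item Each uncut chain is obtained from $\Cc$ by fixing some coordinates of $\bn$ and restricting each other coordinate to a tail of $\Nb$ contained in $[m,\infty)$. These boxes partition the parameter set of $\Cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the largest number of slots. Choose $\theta_K$ so small that each given chain with $K$ slots becomes normal after increasing every offset by at least $m$. Carry out these increases using \eqref{eq:shift}. This creates finitely many chains with fewer slots. Now choose $\theta_{K-1}$ in the same way for all chains with $K-1$ slots which are present, and continue downwards. The three properties follow from the description of \eqref{eq:shift}.
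\end{proof}

\section{Rigidity of the growth indicator}\label{sec:rigidity}

In this section, we prove Theorem \ref{thm:pressure} and deduce the results of the introduction. Assume the hypotheses of Theorem \ref{thm:pressure}. The first pair has a gap by Lemma \ref{lem:gap}. The second then has a gap by Proposition \ref{prop:renewal}(1) and Lemma \ref{lem:nogap}. So Sections \ref{sec:renewal} and \ref{sec:independence} apply to both.

\subsection{Matching the chains}

\begin{proposition}\label{prop:match}
Every chain of $\Gamma$ with at least one slot is congruent to a chain of $\Gamma'$.
\end{proposition}

\begin{proof}
Suppose that a chain $\Cc_*$ of $\Gamma$ is not.

\smallskip\noindent\emph{Step 1: formal derivatives.}
Let $R$ be the ring of functions of $t$ generated by the $e^{-bt}$ with $b\in\mathbb Q$, and by the Taylor coefficients in $x$ of all the functions $q_i^{-x}$ and $A_\Cc(t,x)$ of both pairs. Define $R'\subset R$ in the same way, using only the second pair. The ring $R$ is countable. List its elements as $a_1,a_2,\dots$, and fix an expression of each in terms of the generators. We use only generators of $R'$ for the elements of $R'$.

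Given $N$, apply Lemma \ref{lem:normal} to the chain sums which occur in these expressions for $a_1,\dots,a_N$, and to the first $N$ chain sums in some enumeration of the $V(\Cc,f_{\Cc,r})$. This gives an algebra $\mathfrak A_N$ containing $a_1,\dots,a_N$. The multichains that occur have at most $K$ slots, where $K$ does not depend on $m$. By \eqref{eq:logQ}, we can take $m\ge N$ so large that all of them satisfy $|\ve_\Mc|\le\delta:=1/(2K+2)$.

Let $\partial_N$ be the derivation of $\mathfrak A_N$ which is linear over the exponential sums and which, for normal $\Cc$, satisfies
$$\partial_NU(\Cc,f)=\begin{cases}\text{the constant term of }f&\text{if $\Cc$ is congruent to $\Cc_*$,}\\0&\text{otherwise.}\end{cases}$$
It is well defined on functions by Proposition \ref{prop:independence}. Let $i\le N$, and let $c$ be the least exponent of $a_i$ as an element of $\mathfrak A_N$. Then $\nu(\partial_Na_i)\ge c-\delta$, so the same proposition gives
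\begin{equation}\label{eq:continuous}
\nu(\partial_Na_i)\ge\nu(a_i)-1.
\end{equation}
By the choice of $\Cc_*$, we have $\partial_Na_i=0$ if $a_i\in R'$. For each $V(\Cc,f_{\Cc,r})$ treated at this stage, we split $\partial_NV(\Cc,f_{\Cc,r})$ into its \emph{uncut part}, which is the derivative of the uncut terms, and the remaining \emph{cut part}.

\smallskip\noindent\emph{Step 2: a valued field.}
Choose $t_N\ge N$ so that
$$\big|t_N^{-1}\log|a_i(t_N)|+\nu(a_i)\big|\le1/N\qquad\text{for all non-zero $a_i$ with }i\le N.$$
Arbitrarily large choices exist: apply \eqref{eq:nu} to the product of these $a_i$, and use the upper bound that \eqref{eq:nu} gives for each factor. We take $t_N$ so large that also $|b(t_N)|\le e^{-t_N(\nu(b)-1/N)}$ for each of the finitely many derivatives, uncut parts and cut parts $b$ at stage $N$.

For a real sequence $z=(z_N)$, put $\nu(z):=-\lim_\omega t_N^{-1}\log|z_N|$. The sequences with $\nu>-\infty$, modulo those with $\nu=+\infty$, form a complete non-archimedean valued field $\Kb$. This is Robinson's field of asymptotic numbers \cite{LR}. The map $a\mapsto(a(t_N))$ embeds $R$ in $\Kb$ and preserves $\nu$. Let $\Fb'\subset\Fb$ be the closures in $\Kb$ of the fraction fields of $R'$ and $R$.

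The formula $\partial a:=((\partial_Na)(t_N))_N$ defines a derivation $R\to\Kb$. By \eqref{eq:continuous}, it satisfies $\nu(\partial a)\ge\nu(a)-1$. This inequality passes to fractions. So $\partial$ extends to a continuous derivation $\Fb\to\Kb$, which vanishes on $\Fb'$.

\smallskip\noindent\emph{Step 3: the equation for $\Gamma'$.}
Let $p\in\Kb$ be the class of $(P(t_N))$, and let $\beta:=\nu(p)$. By Proposition \ref{prop:renewal}(1), $0<\beta<\infty$. By \eqref{eq:Abound} and \eqref{eq:taylor}, the class of $(A_{ij}(t_N,P(t_N)))$ is the convergent series
$$\sum_{\Cc}\sum_{r\ge0}V(\Cc,f_{\Cc,r})\,p^r,\qquad\text{in which }\nu(V(\Cc,f_{\Cc,r}))\ge c_1|\Cc|.$$
The same holds for the second pair. Thus $\det B'$ defines a power series in $x$ over $\Fb'$, whose coefficients have non-negative valuation. The coefficient of $x^{s'}$ has valuation zero, so the series is non-zero. Since $P'=P$, it vanishes at $p$ by Proposition \ref{prop:renewal}(2).

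Substitute $x=e^{-bt}X$ with $0<b<\beta$ rational. The coefficients of the resulting series tend to zero. By the Weierstrass preparation theorem \cite[Section 5.2.2]{BGR}, it is a polynomial times a unit of the Tate algebra over $\Fb'$. Hence $p$ is algebraic over $\Fb'$.

It follows that $\partial$ extends uniquely to a derivation $\Fb(p)\to\Kb$. Differentiating the minimal polynomial of $p$ over $\Fb'$ gives
$$\partial p=0.$$
The extension is continuous, because $\Fb(p)$ has finite dimension over the complete field $\Fb$.

\smallskip\noindent\emph{Step 4: the equation for $\Gamma$.}
Let $\mathbf B$, $u$ and $v$ be the classes of $B(t_N,P(t_N))$, $u(t_N)$ and $v(t_N)$. The entries of $\mathbf B$ lie in $\Fb(p)$. So $v$ is a $\Kb$-linear combination of null vectors $v_0$ of $\mathbf B$ with entries in $\Fb(p)$. For each of these, $u(\partial\mathbf B)v_0=-u\mathbf B\,\partial v_0=0$. Hence $u(\partial\mathbf B)v=0$. Since $\partial$ kills $p$ and the Taylor coefficients of $q_i^{-x}$, this says that
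\begin{equation}\label{eq:zero}
\sum_{i,j}\ \sum_{\Cc\text{ basic from $i$ to $j$}}\ \sum_{r\ge0}u_i\,\partial V(\Cc,f_{\Cc,r})\,v_j\,p^r=0.
\end{equation}
We show that the leading terms of this series cannot cancel.

Put $\mu_i:=\nu(u_i)$ and $\phi_j:=\nu(v_j)$. By Proposition \ref{prop:renewal}(3), these numbers are finite, and every excursion $w$ from $i$ to $j$ satisfies
\begin{equation}\label{eq:tropical}
\mu_i+E(w)\ge\mu_j+\beta,\qquad E(w)+\phi_j\ge\phi_i+\beta.
\end{equation}
Let $E_*\in[0,\infty)$ be the infimum of $\mu_i+E(\Dc)+\phi_j$ over all $i,j$ and all chains $\Dc$ of $\Gamma$ from $i$ to $j$ which are congruent to $\Cc_*$.

Let $\Cc$ be a basic chain from $i$ to $j$. The uncut part of $\partial_NV(\Cc,f_{\Cc,r})$ is a linear combination of the $e^{-tE(\Dc)}$ for such chains $\Dc$. So its contribution to \eqref{eq:zero} has valuation at least $E_*+r\beta$. For $r=0$ all the coefficients are non-negative integers, by Lemma \ref{lem:normal}(2).

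A term of the cut part is a multiple of $e^{-tE(\Dc)}$, for a chain $\Dc$ congruent to $\Cc_*$, times the chain sums of the chains before and after $\Dc$. There is at least one such chain. The distribution of each of these chain sums is supported on sums of energies of consecutive excursions which join the two ends of its chain. By \eqref{eq:tropical}, the contribution of the cut part to \eqref{eq:zero} therefore has valuation at least $E_*+\beta$.

Now choose $\Dc$ with $\mu_i+E(\Dc)+\phi_j<E_*+\beta$. Factoring its excursions into simple ones gives a basic chain $\Cc$. Up to offsets, $\Dc$ is obtained from $\Cc$ by fixing certain coordinates at certain values. Take $N$ larger than these values, and large enough that $V(\Cc,1)$ is treated at stage $N$. In the finite partition of Lemma \ref{lem:normal}(3), consider the box which contains a point with these fixed values and with all other coordinates very large. In this box exactly the given coordinates are fixed. So its chain is $\Dc$, possibly with different offsets. Hence the uncut part of $\partial_NV(\Cc,1)$ is at least $e^{-tE(\Dc)}$ for all large $N$.

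Take a finite partial sum of \eqref{eq:zero} which includes the term $(\Cc,0)$ and whose remainder has valuation at least $E_*+\beta$. Its uncut contributions with $r=0$ are represented by non-negative sequences, so their sum has valuation less than $E_*+\beta$. Everything else has valuation at least $E_*+\beta$. This contradicts \eqref{eq:zero}.
\end{proof}

\subsection{From chains to groups}

\begin{proof}[Proof of Theorem \ref{thm:pressure}]
We work in $\mathsf{PGL}(2,\Rb)^2$ and put $\mathsf D:=M(\gamma_1)$. Fix an excursion $w$ from $1$ to $1$, and let $W$ be an arbitrary one. By Proposition \ref{prop:match}, a chain with excursions $(w,w,W,w,w)$ is congruent to a chain of $\Gamma'$, with excursions $(w'_0,\dots,w'_4)$ say. Put
$$(M_1,M_2,M_3):=(M(w),M(W),M(w)).$$
If the congruence preserves the order of the slots, let $N_j:=M'(w'_j)$. If it reverses the order, let $N_j$ be the transpose of $M'(w'_{4-j})$. In both cases, the $N_j$ produce the polynomials of the second chain with the variables in matching order.

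Transposition is the map $N\mapsto JN^{-1}J^{-1}$, where $J$ is the matrix $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in both factors. So there are $g_1,\dots,g_4$ in the finite set $\{h'_i,\,h'_iJ^{-1}\}$ such that
\begin{equation}\label{eq:frames}
N_j\in g_j^{-1}\Gamma'g_{j+1}\quad(1\le j\le3),\qquad\mathsf D\in g_j^{-1}\Gamma'g_j\quad(1\le j\le4).
\end{equation}

Comparing quadratic coefficients gives $\mathrm{cr}(N_j^\tau)=\mathrm{cr}(M_j^\tau)$. Hence $N_j=a_jM_jb_j$ for unique pairs $a_j,b_j$ of diagonal matrices. Comparing the linear coefficients \eqref{eq:xi} at slots $2$ and $3$ shows that $b_1a_2$ and $b_2a_3$ are powers of $\mathsf D$. By \eqref{eq:frames},
\begin{equation}\label{eq:product}
a_1M_1M_2M_3b_3=N_1(b_1a_2)^{-1}N_2(b_2a_3)^{-1}N_3\in g_1^{-1}\Gamma'g_4.
\end{equation}

The element $M_1=M_3$ does not depend on $W$. Multiplying $N_1=a_1M_1b_1$ on both sides by powers of $\mathsf D$, we can bring its first component into a fixed compact set, while staying in $g_1^{-1}\Gamma'g_2$. Since $\rho'$ is discrete and faithful, only finitely many elements arise in this way. So, as $W$ varies, $a_1$ stays in finitely many cosets of $\langle\mathsf D\rangle$. The same holds for $b_3$. By \eqref{eq:frames} and \eqref{eq:product}, all the elements $M(W)$ lie in finitely many sets of the form $x\Gamma'y$.

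The sets $\Phi[W]\Phi$ cover $G$ for some finite $\Phi$. So $\Gamma$ is also covered by finitely many sets $x\Gamma'y$. Each of them meets $\Gamma$ in a coset of $\Gamma\cap y^{-1}\Gamma'y$, or not at all. By Neumann's lemma \cite{Neumann}, if a group is covered by finitely many cosets of subgroups, then one of the subgroups has finite index. Thus some $\Gamma_0:=\Gamma\cap y^{-1}\Gamma'y$ has finite index in $\Gamma$.

The first projection of $y\Gamma_0y^{-1}$ is a finitely generated subgroup of $\rho'(G')$. It has critical exponent $P(0)=P'(0)$, the same as $\rho'(G')$. A finitely generated subgroup of infinite index in a convex cocompact Fuchsian group has strictly smaller critical exponent \cite[Proposition 2]{DOP}. Hence $y\Gamma_0y^{-1}$ has finite index in $\Gamma'$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
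Conjugation and passage to a subgroup of finite index do not change the growth indicator. This proves one implication, and it lets us assume that $\Gamma'=(\rho'\times\sigma')(G')$. If $\psi_{\Gamma'}=\psi_\Gamma$, then the limit cones agree, so $L'=L>1$. Then $P'=P$ by \eqref{eq:legendre}, and Theorem \ref{thm:pressure} gives Theorem \ref{thm:general}. For closed surfaces both $L_{\rho\sigma}$ and $L_{\sigma\rho}$ exceed $1$. So Theorem \ref{thm:main} follows, after exchanging the factors if necessary.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
In genus at least three, almost every $\rho_1(\pi_1(S))$ is a maximal discrete subgroup of $\PO(2,1)$ (see \cite{Greenberg}) and is not arithmetic. By Margulis' commensurator theorem \cite{Margulis}, it is then its own commensurator. For almost every tuple, we also have $[\rho_j]\ne[\rho_1]$, and $\lambda_{\rho_1\rho_j}$ is a multicurve, for each $j\ge2$. Fix such a tuple, and put $\Gamma_j:=(\rho_1\times\rho_j)(\pi_1(S))$.

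The group $\Gamma_j$ is its own commensurator. Indeed, after multiplication by an element of $\Gamma_j$, a commensurating element has the form $(1,g)$. Then $g$ centralizes a finite index subgroup of $\rho_j(\pi_1(S))$, so $g=1$.

As in \eqref{eq:legendre}, the growth indicator of a tuple determines $L$ and $P$ for each pair of its factors. By Theorem \ref{thm:pressure}, a conjugate of $(\rho'_1\times\rho'_j)(\pi_1(S'))$ shares a finite index subgroup with $\Gamma_j$. So it is contained in $\Gamma_j$, with finite index. This gives an injection $\iota_j:\pi_1(S')\to\pi_1(S)$ with $[\rho'_1]=[\rho_1\iota_j]$ and $[\rho'_j]=[\rho_j\iota_j]$. An element which conjugates $\rho_1\iota_j$ to $\rho_1\iota_2$ commensurates $\rho_1(\pi_1(S))$, and hence belongs to it. So all the $\iota_j$ are conjugate in $\pi_1(S)$, and they are induced by one finite covering.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:manhattan}]
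The joint length spectrum determines the function $a(b)$. This function is the pressure of $-bf$, where $f$ is a H\"older function on $T^1X_\rho$ with periods $\ell_\sigma$. So it is real analytic on $\Rb$ \cite{Sharp}, and any arc of the Manhattan curve also determines it. The series over conjugacy classes and over group elements have the same abscissa of convergence (see \cite{CT}). Hence
$$L=\lim_{t\to+\infty}a(-t)/t\qquad\text{and}\qquad P(t)=a(-t)-Lt.$$
The same holds with the factors exchanged. So Theorem \ref{thm:pressure} applies, and so does the proof of Corollary \ref{cor:generic}.
\end{proof}

\end{document}
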